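# Coherent states near a normally hyperbolic manifold, up to the central Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taboada described a coherent state evolving near a 3-normally hyperbolic trapped set up to time $|\log h|/(6\lambda_c)$, where $\lambda_c$ is the expansion rate along the trapped set. We give an expansion to all orders up to the central Ehrenfest time $|\log h|/(2\lambda_c)$, which is three times longer. We assume only 1-normal hyperbolicity, and the time range does not depend on the distance from the initial point to the trapped set. Up to $|\log h|/(6\lambda_c)$ the expansion has Taboada's form. Afterwards it contains a bounded number of explicit polynomial phase factors. An example shows that both thresholds are sharp. We also reach the ordinary Ehrenfest time with no hyperbolicity assumption.

## 1. Introduction

### 1.1 Setting

Let $p$ be a real function on $\mathbb R^{2d}$ with $|\partial^\alpha p(w)|\le C_\alpha\langle w\rangle^L$ for a fixed $L$, and with complete Hamiltonian flow $\Phi^t$. Let $\mathrm{Op}$ denote $h$-Weyl quantization, and let $P$ be a self-adjoint extension of $\mathrm{Op}(p)$ from Schwartz space. We study
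$$\psi_t=e^{-itP/h}\varphi_\rho ,$$
where $\varphi_\rho$ is the standard coherent state at $\rho$. All remainders are in $L^2$.

Let $I$ be an open interval. Let $K$ be a bounded invariant symplectic submanifold of dimension $2d_c$, closed in $p^{-1}(I)$. Assume there is a continuous invariant splitting $T_K\mathbb R^{2d}=TK\oplus E^u\oplus E^s$ with $\dim E^u=\dim E^s=d_u=d-d_c$. Put
$$\lambda_c=\lim_{t\to\infty}\tfrac1t\log\sup_K\|d\Phi^t|_{TK}\|,\qquad \lambda_{\max}=\lim_{t\to\infty}\tfrac1t\log\sup_K\|d\Phi^t\|.$$
Let $\nu_\perp$ be the supremum of the $\nu$ such that $\|d\Phi^{-t}|_{E^u}\|+\|d\Phi^{t}|_{E^s}\|\le Ce^{-\nu t}$ for $t\ge0$. One calls $K$ *$r$-normally hyperbolic* if $\nu_\perp>r\lambda_c$.

If $\nu_\perp>\lambda_c$, the stable manifold theorem [Fe; HPS, Theorem 4.1] applies on compact energy windows. It gives a forward invariant $C^1$ manifold $W^s_{\rm loc}\supset K$, tangent to $TK\oplus E^s$ along $K$. Each of its orbits is asymptotic to an orbit in $K$, uniformly on such windows. A *compact piece of $W^s$* means a compact subset of some $\Phi^{-t_0}W^s_{\rm loc}$. Any compact subset of $K$ is an example.

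Once part of the state has left the vicinity of $K$, one must prevent its return. We use the following hypothesis.

**(E)** The function $\langle p\rangle$ is an order function and $|\partial^\alpha p|\le C_\alpha\langle p\rangle$. There is $G\in C^\infty(p^{-1}(I))$, bounded with all derivatives, with $H_pG\ge0$ and $G|_K=0$. Every orbit in $p^{-1}(I)\setminus K$ that is bounded in the past enters $\{G>1\}$.

This is the escape hypothesis (H2a)–(H2b) of [T], supplemented by bounds at infinity which [T] does not state and which we need in order to quantize functions of $G$. Indeed, suppose that $K$ is the trapped set, that $H_pG_0\ge c>0$ outside a bounded neighbourhood $U_0$ of $K$, and that $dG_0$ is bounded with all derivatives. Then we can take $G=2g(G_0-\sup_{U_0}G_0)$. Here and below $g$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

### 1.2 Previous results

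Combescure and Robert [CR] expand $\psi_t$ in squeezed states for $t\le(\frac16-\epsilon)|\log h|/\lambda_{\max}$; see also [HJ]. Observables can be propagated to the Ehrenfest time [BR]. The transition from a wave packet to a WKB state under hyperbolic dynamics is studied in [DR, P, SVT].

The best result I know in the present setting is due to Taboada [T]. Assuming $\nu_\perp>3\lambda_c$, he writes the state as a WKB function along an unstable leaf with a Gaussian profile in the central variables. This extends the isotropic states of [GUW].

- [T, Theorem 1] treats $\rho\in K$ and $t\le(\frac1{2\lambda_{\max}}-\epsilon)|\log h|$.
- [T, Theorem 2] uses the escape hypothesis. It describes the part of $\psi_t$ near $K$ when $\operatorname{dist}(\rho,K)\le h^\tau$ and
$$t\le\Big(\min\Big(\frac{\tau}{\lambda_c},\frac1{6\lambda_c}\Big)-\epsilon\Big)|\log h|.$$

### 1.3 The form of the expansion

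Use variables $x\in\mathbb R^{d_c}$ and $y\in\mathbb R^{d_u}$, with duals $\xi,\eta$. Put $z=(x,\xi)$, $\zeta=(z,\eta)$ and $w=(y,\zeta)$. Hats denote quantization, so $\hat\eta=hD_y$. Fix $0<\lambda<\nu$, an integer $m\ge1$, and
$$0<\theta<\frac{m}{2m+4}.\tag{1}$$
The bound is $\frac16$ for $m=1$ and tends to $\frac12$ as $m\to\infty$. Set
$$T=\frac{\theta|\log h|}{\lambda},\quad t_j=\frac{jT}m,\quad r=r(t)=\sqrt h\,e^{\lambda t},\quad r_j=r(t_j),\quad \mu=\mu(t)=1+\frac{e^{-\nu t}}{\sqrt h}.$$
Our approximations have the form $\mathcal F_t\mathcal T_t\mathcal W_t\,a$. Below, $\kappa>0$ is a small exponent and $t\wedge s=\min(t,s)$.

**The chart.** The unitary $\mathcal F_t$ quantizes an affine symplectic map $w\mapsto\sigma_t+F_tw$. Here $\sigma_t=\Phi^t\sigma$ and $F_t$ is bounded. (Curved charts are used in [T]; affine ones suffice here.)

**The leaf.** The graph $\zeta=\bar\zeta(t,y)=(\bar x,\bar\xi,\bar\eta)$ is isotropic, and all $y$-derivatives of $\bar\zeta$ of positive order are bounded. With $d_y\phi=\bar\xi\,d_y\bar x+\bar\eta\,dy$, put
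$$\mathcal T_tv(x,y)=e^{\frac ih(\phi+\bar\xi\cdot(x-\bar x))}v(x-\bar x,y).\tag{2}$$
Write $\iota_t(y)=\sigma_t+F_t(y,\bar\zeta(t,y))$. We will have $\rho=\iota_0(b)$ for some $b$. For $y$ in a fixed ball, $\iota_t(y)=\Phi^t\iota_0(y_0)$, where $y\mapsto y_0(t,y)$ is a diffeomorphism of $\mathbb R^{d_u}$.

**The central factor.** For each $y$,
$$\mathcal W_t=\mathcal M_m\mathcal K_{m-1}\mathcal M_{m-1}\cdots\mathcal K_1\mathcal M_1\tag{3}$$
is unitary on $L^2(dx)$. The operator $\mathcal M_j(t,y)$ is metaplectic, and its matrix $S_j$ satisfies $|\partial_y^\beta S_j|\le C_\beta\,r(t\wedge t_j)/r(t\wedge t_{j-1})$. The operator $\mathcal K_j(t,y)$ is a product of *chirps*
$$\exp\Big(-\frac{ir_j^2}{h}\,c(t,y)\big(\ell(\hat z)/r_j\big)^k\Big),\qquad |\partial_y^\beta c|\le C_\beta h^\kappa,\tag{4}$$
with $c$ real and $\ell$ a real linear form. After a fixed rotation of phase space, a chirp is multiplication by $e^{i\,\mathrm{const}\,x_1^k}$. The number of chirps and the pairs $(\ell,k)$ depend only on $d,m,\theta$. In particular, they do not depend on $h$ or on the order of approximation.

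**The amplitude.** Let $e_\gamma(x)$ be the normalized Hermite functions at scale $\sqrt h$. Put $\mathcal J(t,y)=\det(\partial y_0/\partial y)$ and $\tilde y=(y_0-b)/\sqrt h$. The class $\mathcal G$ consists of sums $\sum_\gamma u_\gamma(t,y)e_\gamma(x)$ over an $h$-independent finite set, with
$$|\partial_y^\beta u_\gamma|\le C_{\beta,k}\,\mu^{|\beta|}h^{-d_u/4}\mathcal J^{1/2}\langle\tilde y\rangle^{-k}\qquad\text{for all }\beta,k.$$
Changing variables to $\tilde y$ shows that these sums are bounded in $L^2$. The leading amplitude is
$$a_0=(\pi h)^{-d_u/4}\mathcal J^{1/2}e^{-|\tilde y|^2/2}e_0(x).$$

For $m=1$ there are no chirps. Each $\mathcal M_1e_\gamma$ is then a polynomial times $e^{ix\cdot\Gamma(t,y)x/2h}$, so $\mathcal T_t\mathcal W_ta$ has the form obtained in [T].

### 1.4 Results

**Theorem 1.** Assume $\nu_\perp>\lambda_c$, and let $\Sigma$ be a compact piece of $W^s$. There are $\chi_0\in C_c^\infty(\mathbb R^{d_u})$ equal to $1$ near $0$ and, if (E) holds, a neighbourhood $\mathcal O$ of $K$, with the following property.

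Fix $\lambda_c<\lambda<\nu<\nu_\perp$, $0<\tau\le\frac12$, and $m,\theta$ as in (1). There is $\kappa>0$ such that, for small $h$ and $\operatorname{dist}(\rho,\Sigma)\le h^\tau$, there are $\mathcal F,\mathcal T,\mathcal W$ as above for which the following holds for every $N$, uniformly in $\rho$ and $t$.

(a) If (E) holds and $\chi\in C_c^\infty(\mathcal O)$, then for $0\le t\le T$,
$$\mathrm{Op}(\chi)\psi_t=\mathcal F_t\mathcal T_t\mathcal W_t\,a+O(h^N),\qquad a\in(\chi\circ\iota_t)\chi_0a_0+h^\kappa\mathcal G .$$

(b) Without (E), for any fixed $\tau'<\tau$ and $0\le t\le\min(T,\tau'|\log h|/\lambda_{\max})$,
$$\psi_t=\mathcal F_t\mathcal T_t\mathcal W_t\,a+O(h^N),\qquad a\in\chi_0a_0+h^\kappa\mathcal G.$$

In both cases $a$ depends on $N$ and is supported in $y\in\operatorname{supp}\chi_0$.

The table compares part (a) with [T]. Times are in units of $|\log h|/\lambda_c$, up to an arbitrarily small loss.

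| | Rate condition | Initial point within $h^\tau$ of | Time |
|---|---|---|---|
| [T, Theorem 2] | $\nu_\perp>3\lambda_c$ | $K$ | $\min(\tau,1/6)$ |
| Theorem 1, $m=1$ | $\nu_\perp>\lambda_c$ | a compact piece of $W^s$ | $1/6$ |
| Theorem 1, $m$ large | $\nu_\perp>\lambda_c$ | a compact piece of $W^s$ | $1/2$ |

If $\lambda_c=0$, every time $C|\log h|$ is reached with $m=1$.

Part (a) also gives the probability of remaining near $K$:
$$\|\mathrm{Op}(\chi)\psi_t\|^2=\|(\chi\circ\iota_t)\chi_0a_0\|^2+O\big(h^\kappa\min(1,h^{-d_u/2}\mathcal J(t,0))\big).\tag{5}$$

The next theorem reaches the time range of [T, Theorem 1] with no hyperbolicity assumption.

**Theorem 2.** Assume nothing about $p$ beyond the first paragraph of §1.1.

(a) Let $\Omega$ be a compact invariant set, and let $\lambda>\lim\frac1t\log\sup_\Omega\|d\Phi^t\|$. Take $d_u=0$, $\sigma=\rho$, $F_t=\mathrm{Id}$, and $m,\theta$ as in (1). Then, for every $N$, uniformly for $\rho\in\Omega$ and $0\le t\le T$,
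$$\psi_t=\mathcal F_t\mathcal W_ta+O(h^N),\qquad a\in e_0+h^\kappa\mathcal G .$$

(b) Fix a compactly supported invariant probability measure. For almost every $\rho$ with top Lyapunov exponent $\lambda_1>0$, no chirps are needed. More precisely, let $d_u$ be the number of positive exponents, let $0<\theta'<\frac12$, and let $0<\delta<1-2\theta'$. Then, for every $N$ and $0\le t\le\theta'|\log h|/\lambda_1$,
$$\psi_t=\mathcal F_t\,\mathcal D\,\mathcal T_t\mathcal M_1a+O(h^N).$$
Here $\|F_t\|\le Ch^{-\delta/6}$, and $\mathcal D$ is the unitary dilation by $h^{\delta/2}$. The factors $\mathcal T_t,\mathcal M_1,a$ are as in Theorem 1(b), with Planck constant $h^{1-\delta}$. The constants depend on $\rho$.

**Theorem 3 (sharpness).** For every $\nu_0>1$ there is an example on $\mathbb R^4$ satisfying (E), with $\lambda_c=1$ and $\nu_\perp=\nu_0$. It has a fixed point $\rho=0\in K$ whose leaves lie in $\{z=0\}$. For a suitable $\chi\in C_c^\infty(\mathcal O)$:

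(a) Let $t=\theta|\log h|$ with $\frac16<\theta<\frac12$. Then $\|\mathrm{Op}(\chi)\psi_t\|\ge h^C$. If each $v(\cdot,y)$ is a complex Gaussian times a polynomial of degree at most $L$, and $U$ is any unitary acting in $y$, then
$$|\langle \mathrm{Op}(\chi)\psi_t,(1\otimes U)v\rangle|\le C_Lh^{(6\theta-1)/12}\,\|\mathrm{Op}(\chi)\psi_t\|\,\|v\|.$$
In particular, Theorem 1 fails for $m=1$ and $\theta>\frac16$.

(b) There are $c_0,c>0$ such that, at $t=\frac12|\log h|-c_0$, a fixed fraction of the mass of $\mathrm{Op}(\chi)\psi_t$ lies in $|x|\ge c$. So no description by states concentrating on the leaf reaches this time.

**Method.** Straightening an isotropic leaf follows Maslov's complex germ method [M] and [T]. Writing polynomial Hamiltonians as sums of powers of linear forms is the "kick factorization" used for symplectic maps [DGR, FW].

The new step is Proposition 7. After time $|\log h|/(6\lambda)$, cubic central terms are large compared with $h$, but they remain small compared with $r^2$. Chirps can therefore remove them on each block $[t_{j-1},t_j]$. However, $y$-dependent conjugations shift $\eta$, and the coupling $z\eta$ then creates new large terms that depend on earlier blocks. We handle this by treating the blocks from last to first, and by letting each chirp keep evolving after its block ends.

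## 2. A model problem

Let $H(t,w)$ be real and smooth for $0\le t\le T$, with $|\partial_w^\alpha H|\le C_\alpha\langle w\rangle^L$ and
$$H=H_2+O(|w|^3)\text{ near }0,\qquad H_2=Q_0(t;z)+\eta\cdot A(t)y,\tag{6}$$
where $Q_0$ is quadratic. Let $S_0(t,s)$ be the flow of $Q_0$, and $Y(t,s)$ the flow of $\dot y=Ay$. Assume that for $s\le t$,
$$\|S_0(t,s)\|\le Ce^{\lambda(t-s)},\quad \|Y(s,t)\|\le Ce^{-\nu(t-s)},\quad \|Y(t,s)\|\le Ce^{\Lambda(t-s)},\tag{7}$$
with $0<\lambda<\nu\le\Lambda$. Either $d_c$ or $d_u$ may vanish. The initial state is the coherent state at $(y,\zeta)=(b,0)$, where $|b|\le Ch^\tau$ and $0<\tau\le\frac12$.

Constants in §§2–3 depend only on these bounds and on the fixed parameters. A *bounded coefficient* is a function of $(t,y)$, piecewise continuous in $t$, that is uniformly bounded together with all its $y$-derivatives.

### 2.1 The leaves

Let $\chi_1$ be a bump function equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\tilde H=H_2+\chi_1(w/\varrho)(H-H_2)$. The nonlinear part $n=(n^y,n^\zeta)$ of its Hamiltonian field is bounded with all derivatives, and
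$$|\partial_wn|\le C|w|\mathbf 1_{|w|\le2\varrho},\tag{8}$$
with $C$ independent of $\varrho\le 1$. Fix $\nu_1\in(\lambda,\nu)$.

**Lemma 4.** For small $\varrho$ and every $(t,y)$, there is a unique $\tilde H$-trajectory $w_s=(y_s,\zeta_s)$, $0\le s\le t$, with $\zeta_0=0$ and $y_t=y$. It satisfies
$$|w_s|\le Ce^{-\nu_1(t-s)}|y|,\qquad|\partial_y^\beta w_s|\le C_\beta e^{-\nu_1(t-s)}\quad(|\beta|\ge1).$$

*Proof.* The linear flow in $\zeta$ is $Z(s,s')=S_0(s,s')\oplus Y(s',s)^{\mathsf T}$. Its norm is at most $Ce^{\lambda(s-s')}$ for $s'\le s$. The boundary problem is equivalent to
$$y_s=Y(s,t)y-\int_s^tY(s,s')n^y(s',w_{s'})\,ds',\qquad \zeta_s=\int_0^sZ(s,s')n^\zeta(s',w_{s'})\,ds'.$$
In the norm $\sup_se^{\nu_1(t-s)}|w_s|$, the right side has Lipschitz constant at most $C\varrho\,((\nu-\nu_1)^{-1}+(\nu_1-\lambda)^{-1})$. Choose $\varrho$ to make this at most $\frac12$. This gives existence, uniqueness, the first bound, and smoothness in $y$.

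Each $\partial_y^\beta w$ solves the linearized equation with a source. For $|\beta|=1$ the source is a column of $Y(s,t)$. For $|\beta|>1$ it is obtained by applying the same integral operators to products of at least two lower derivatives with bounded factors. By induction it is bounded in the same norm. ∎

Fix this $\varrho$. Choose $\chi_0$ with support so small that $|w_s|<\varrho$ for all $s\le t$ whenever $y$ is near $\operatorname{supp}\chi_0$. These trajectories are then trajectories of $H$. In the rest of §§2–3 we use only that $\nu_1>0$. Hence one choice of $\varrho$ and $\chi_0$ serves for all rates for which (7) holds.

Put $\bar\zeta(t,y)=\zeta_t$ and $\bar w=(y,\bar\zeta)$. This graph is the image of $\{\zeta=0\}$ under the flow, so it is isotropic. Let
$$\phi(t,y)=\int_0^t(\xi_s\cdot\dot x_s+\eta_s\cdot\dot y_s-\tilde H)\,ds.$$
The first variation formula gives $d_{t,y}\phi=\bar\xi\,d_{t,y}\bar x+\bar\eta\,dy-\tilde H(t,\bar w)\,dt$. Differentiating (2), we get
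$$\mathcal T^*\hat w\,\mathcal T=\mathrm{Op}(\Psi_t),\qquad \mathcal T^*hD_t\mathcal T=hD_t-\tilde H(t,\bar w)+\partial_t\bar\xi\cdot x-\partial_t\bar x\cdot\hat\xi,\tag{9}$$
where
$$\Psi_t(y,z,\eta)=\big(y,\ z+\bar z,\ \eta+\bar\eta+(\partial_y\bar\xi)^{\mathsf T}x-(\partial_y\bar x)^{\mathsf T}\xi\big).$$

Put $V(t,y)=\partial_\eta\tilde H(t,\bar w)$ and $\mathrm D=\partial_t+V\cdot\partial_y$. The curves $y_s$ are the characteristics of $\mathrm D$. Hamilton's equations give $\mathrm D\bar x=\partial_\xi\tilde H$ and $\mathrm D\bar\xi=-\partial_x\tilde H$. So the terms linear in $z$ cancel in the Taylor expansion
$$\tilde H\circ\Psi_t-\tilde H(t,\bar w)+\partial_t\bar\xi\cdot x-\partial_t\bar x\cdot\xi=V\cdot\eta+Q(t,y;z)+\sum_{k,l}B_{kl}\zeta_l\eta_k+\sum_{3\le|\alpha|<M}c_\alpha\zeta^\alpha+O(|\zeta|^M).\tag{10}$$
Here $Q$ is quadratic in $z$. Its coefficients, the $B_{kl}$ and the $c_\alpha$ are bounded coefficients. The contribution of $H_2$ to the quadratic terms is exactly $Q_0$. Thus (8) gives
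$$|Q-Q_0|+|B_{kl}|+|\partial_yV-A|\le C|y|\mathbf 1_{|y|\le2\varrho},\tag{11}$$
where the first term is the norm of a quadratic form.

**Lemma 5.** Let $S(s,s')$ be the flow of $Q(s,y_s;\cdot)$ along the characteristic ending at $(t,y)$. For $s'\le s\le t$,
$$|\partial_y^\beta S(s,s')|\le C_\beta e^{\lambda(s-s')}\ \ (|\beta|\ge0),\qquad |\partial_y^\beta y_s|\le C_\beta e^{-\nu(t-s)}\ \ (|\beta|\ge1).$$
Moreover $|y|\le Ce^{\Lambda t}|y_0|$, and $\log\det(\partial y_s/\partial y)$ has bounded $y$-derivatives of every positive order.

*Proof.* Apply Lemma 4 from the last time at which $|y_s|\le2\varrho$. It shows that the right side of (11) has uniformly bounded integral along every characteristic. By Gronwall's inequality, $S$ and the linearized flow of $V$ obey (7), with new constants. This proves the bounds on $S$, $\partial_yy_s$ and $|y|$.

A higher derivative of $y_s$ solves the linearized equation and vanishes at $s=t$. By induction its source is $O(e^{-2\nu(t-s)})$, so it is $O(e^{-\nu(t-s)})$.

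Every $y$-derivative of $Q(s,y_s;\cdot)$ of positive order is therefore $O(e^{-\nu(t-s)})$, which is integrable in $s$. Duhamel's formula and induction give the bounds on $\partial_y^\beta S$. The last claim follows in the same way from $\log\det(\partial y_s/\partial y)=-\int_s^t\operatorname{div}V(s',y_{s'})\,ds'$. ∎

### 2.2 Taylor expansion of operators

**Lemma 6.** Let $|\partial^\alpha q|\le C_\alpha\langle w\rangle^L$, and let $q_M$ be the Taylor polynomial of $q\circ\Psi_t$ in $\zeta$ of degree less than $M$. Let $v$ be a Schwartz function supported in $y\in\operatorname{supp}\chi_0$, with $\|\hat\zeta^\alpha v\|\le C_\alpha r^{|\alpha|}$ for all $\alpha$. Then
$$\mathcal T^*\mathrm{Op}(q)\mathcal Tv=\mathrm{Op}(q_M+h^2q'_M)v+O(r^M).$$
Here $q_M'$ is a polynomial in $\zeta$. Its coefficients are linear combinations, with bounded coefficients, of the coefficients of $q_M$ of degree at least $2$ and their derivatives.

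In particular, if $q$ vanishes near the part of the leaf above the $y$-support of $v$, then $\mathrm{Op}(q)\mathcal Tv=O(h^\infty)$.

*Proof.* Put $f=\zeta-\bar\zeta(t,y)$. Taylor's formula gives $q=q_M\circ\Psi_t^{-1}+\sum_{|\alpha|=M}R_\alpha f^\alpha$. Here, and in this proof, the letter $R$ denotes symbols whose derivatives are all bounded by a fixed power of $\langle w\rangle$.

Call $u$ *localized* if it has the stated $y$-support and $\|\hat f_{i_1}\cdots\hat f_{i_k}u\|\le C_kr^k$ for every word. By (9) and $h\le r^2$, the function $\mathcal Tv$ is localized. We claim that $\|\mathrm{Op}(Rf^\alpha)u\|\le Cr^{|\alpha|}$ for every $R$ and every localized $u$.

For $\alpha=0$, all moments $\hat w^\beta u$ are bounded, so the claim is the usual weighted $L^2$ bound. For the induction step, the composition formula gives
$$\mathrm{Op}(Rf^\alpha f_i)=\mathrm{Op}(Rf^\alpha)\hat f_i+\sum_{k=1}^{|\alpha|+1}h^k\sum_{|\beta|=\max(|\alpha|-k,0)}\mathrm{Op}(R_{k\beta}f^\beta).$$
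The function $\hat f_iu/r$ is localized and $h\le r^2$. So every term applied to $u$ is $O(r^{|\alpha|+1})$. This proves the claim and bounds the remainder.

For the polynomial part, recall that $\frac12(\mathrm{Op}(q_1)\mathrm{Op}(q_2)+\mathrm{Op}(q_2)\mathrm{Op}(q_1))$ has symbol $q_1q_2+O(h^2)$. The expansion is finite for polynomials in $\zeta$. Hence $\mathrm{Op}(c(y)f^\alpha)$ is an iterated symmetrized product of $c$ and the $\hat f_i$, plus $h^2$ times the quantization of a polynomial of lower degree. Conjugate each factor using (9), and induct on the degree. No correction occurs in degrees $0$ and $1$. ∎

Put
$$\mathcal L=hD_t+\mathrm{Op}(V\cdot\eta)=\tfrac hi\big(\mathrm D+\tfrac12\operatorname{div}V\big).$$
The functions $H$ and $\tilde H$ agree near the leaf above $\operatorname{supp}\chi_0$. So, for $v$ as in Lemma 6,
$$\mathcal T^*(hD_t+\mathrm{Op}(H))\mathcal Tv=(\mathcal L+\mathcal H^{(M)})v+O(r^M).\tag{12}$$
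Here $\mathcal H^{(M)}$ quantizes the terms of degrees $2,\dots,M-1$ in (10), plus $h^2$ times a polynomial in $\zeta$ with bounded coefficients.

## 3. Solution of the model problem

The small parameter is
$$\varepsilon=r(T)e^{2\lambda T/m}=h^{\frac12-\theta\frac{m+2}m}.$$
Condition (1) says exactly that the exponent is positive. We have
$$h\le r(t)\le\varepsilon,\qquad r(t)\,r_j^2\le\varepsilon\,r_{j-1}^2.\tag{13}$$

### 3.1 Operator classes

For $0\le j\le m$, let $\mathcal A_j$ consist of the sums
$$\sum c_{\alpha\beta}(t,y)\Big(\frac{\hat z}{r(t\wedge t_j)}\Big)^\alpha\Big(\frac{\hat\eta}{r(t)}\Big)^\beta$$
of $h$-independent degree, with bounded coefficients. Let $\mathcal C_j$ be the subclass not involving $\hat\eta$. Both are algebras closed under adjoints, because $h\le r(t\wedge t_j)^2$ and $h\le r(t)$. For $t\le t_j$ we have $\mathcal A_j=\mathcal A_m$. Put
$$\mathcal N_j=r(t)\sum_k\mathcal A_j\hat\eta_k+h\varepsilon\mathcal A_j.$$
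This class is also closed under adjoints, since $r[\hat\eta_k,\mathcal A_j]\subset h\varepsilon\mathcal A_j$. Separating the terms that contain $\hat\eta$ gives
$$\delta r_j^2\mathcal A_j\subset\delta r_j^2\mathcal C_j+\mathcal N_j\qquad(t\ge t_j,\ \delta\le1).\tag{14}$$

Fix $M_0\ge3$ with $\varepsilon^{M_0-1}\le h$. Let $\mathcal H_m$ quantize the terms of degrees $2,\dots,M_0-1$ in (10). It is symmetric, and for $M\ge M_0$,
$$\mathcal H_m\in \mathrm{Op}(Q)+r\sum_{k,l} B_{kl}\mathcal A_m\hat\eta_k+r^3\mathcal A_m,\qquad \mathcal H^{(M)}-\mathcal H_m\in h\varepsilon\mathcal A_m.\tag{15}$$

### 3.2 Removing the central Hamiltonian

**Proposition 7.** There is $\mathcal W$ of the form (3), with $\mathcal W_0=\mathrm{Id}$ and with $\partial_y^\beta c=O(\varepsilon T)$ in each chirp, such that
$$\mathcal W^*\mathcal A_m\mathcal W\subset\mathcal A_0,\qquad \mathcal W^*(\mathcal L+\mathcal H_m)\mathcal W=\mathcal L+\mathcal H_0,\quad\mathcal H_0\in\mathcal N_0.$$
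For $t<t_1$ one has, more precisely,
$$\mathcal H_0\in r\sum_{k,l} B_{kl}\mathcal A_0\hat\eta_k+h\varepsilon\mathcal A_0.\tag{16}$$

*Proof.* By descending induction on $j$, we conjugate $\mathcal L+\mathcal H_m$ to $\mathcal L+\mathcal H_j$, where $\mathcal H_j$ is symmetric and
$$\mathcal H_j=\mathcal H_m\ \text{ for }t<t_j,\qquad\mathcal H_j\in\mathcal N_j\ \text{ for }t>t_j.$$
This is trivial for $j=m$. Assume it for some $j\ge1$, and write $i=j-1$ for the next index.

*Step 1: the metaplectic factor.* For $t\le t_i$ let $\mathcal M_j=\mathrm{Id}$. For $t\ge t_i$, let $\mathcal M_j(t,y)$ be the propagator of $\mathrm{Op}(Q(s,y_s;\cdot))$ from $s=t_i$ to $s=t\wedge t_j$, along the characteristic ending at $(t,y)$. For $t\ge t_i$, the definition, the exact Egorov formula and Duhamel's formula give
$$\mathcal M_j^*\big(\mathcal L+\mathbf 1_{t<t_j}\mathrm{Op}(Q)\big)\mathcal M_j=\mathcal L,\qquad \mathcal M_j^*\hat z\mathcal M_j=S(t\wedge t_j,t_i)\hat z,$$
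$$\mathcal M_j^*\hat\eta\mathcal M_j=\hat\eta-\int_{t_i}^{t\wedge t_j}\mathrm{Op}\big(\partial_y[Q(s,y_s;\cdot)]\circ S(s,t_i)\big)\,ds.$$

By Lemma 5, the integrand has coefficients $O(e^{-\nu(t-s)}e^{2\lambda(s-t_i)})$, with all $y$-derivatives. So the integral lies in $r(t\wedge t_j)^2\mathcal C_i$. Lemma 5 also gives $\mathcal M_j^*\hat z\mathcal M_j\in r(t\wedge t_j)\mathcal C_i$. Using (13), we conclude that
$$\mathcal M_j^*\mathcal A_j\mathcal M_j\subset\mathcal A_i,\qquad \mathcal M_j^*\mathcal N_j\mathcal M_j\subset\mathcal N_i+r(t)r_j^2\mathcal A_i\subset\mathcal N_i+\varepsilon r_i^2\mathcal A_i.$$

On $(t_i,t_j)$ the conjugation cancels $\mathrm{Op}(Q)$ in (15), and $r^3\le\varepsilon r_i^2$ there. Hence the new Hamiltonian $\mathcal H$ is unchanged for $t<t_i$, and
$$\mathcal H\in\delta r_i^2\mathcal A_i+\mathcal N_i\qquad(t>t_i),\tag{17}$$
with $\delta=\varepsilon$.

If $i=0$, then $r_0^2=h$ gives $\mathcal H\in\mathcal N_0$, and the induction ends. For $t<t_1$ only $\mathcal M_1$ has acted, and it commutes with $B_{kl}$. This gives (16).

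*Step 2: the chirps.* Let $i\ge1$, and suppose (17) holds with some $\delta\le\varepsilon$. We improve $\delta$ to $\varepsilon T\delta$.

By (14), $\mathcal H=\mathcal R+\mathcal R'$ for $t>t_i$, with $\mathcal R\in\delta r_i^2\mathcal C_i$ and $\mathcal R'\in\mathcal N_i$. Averaging with adjoints makes both symmetric. The Weyl symbol of $\mathcal R$ is then $\delta r_i^2$ times a real polynomial in $z/r_i$ with bounded coefficients.

Powers of real linear forms span all real polynomials, and $\mathrm{Op}(\ell^k)=\ell(\hat z)^k$. So, for a fixed finite list $(\ell_q,k_q)$ and $X_q=\ell_q(\hat z)/r_i$,
$$\mathcal R=\delta r_i^2\sum_qf_q(t,y)X_q^{k_q},$$
where the $f_q$ are real bounded coefficients. Define
$$c_q(t,y)=\delta\int_{t_i}^tf_q(s,y_s)\,ds,\qquad U_q=\exp\big(-\sqrt{-1}\,h^{-1}r_i^2c_qX_q^{k_q}\big),\qquad U=\prod_qU_q,$$
with $c_q=0$ for $t\le t_i$. By Lemma 5, $c_q/(\delta T)$ is a bounded coefficient.

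The commutator of $X_q$ with $\hat z$ is scalar. Writing $H_{\ell_q}$ for the constant Hamiltonian vector of $\ell_q$, we therefore have, for $t>t_i$, the exact identities
$$U_q^*\frac{\hat z}{r_i}U_q=\frac{\hat z}{r_i}+k_qc_qX_q^{k_q-1}H_{\ell_q},$$
$$U_q^*\hat\eta U_q=\hat\eta-r_i^2(\partial_yc_q)X_q^{k_q},\qquad U_q^*\mathcal LU_q=\mathcal L-\delta r_i^2f_qX_q^{k_q}.$$
For small $h$ we have $\delta T\le1$. The first two identities then show that conjugation by any product of the $U_q$ changes an element of $\mathcal A_i$ by an element of $\delta T\mathcal A_i$. It follows that
$$U^*\mathcal LU\in\mathcal L-\mathcal R+\delta^2Tr_i^2\mathcal A_i,\qquad U^*\mathcal RU\in\mathcal R+\delta^2Tr_i^2\mathcal A_i,$$
$$U^*\mathcal R'U\in\mathcal N_i+r(t)\,\delta Tr_i^2\mathcal A_i.$$
Adding these and using $\delta,r(t)\le\varepsilon$ gives (17) with $\varepsilon T\delta$ in place of $\delta$.

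Since $\varepsilon$ is a positive power of $h$ and $T=O(|\log h|)$, a fixed number of repetitions gives $\delta\le h\varepsilon$. Then $\mathcal H\in\mathcal N_i$ for $t>t_i$. Let $\mathcal K_i$ be the product of the operators $U$ used. It is the identity for $t\le t_i$, and conjugation by it preserves $\mathcal A_i$. This completes the induction.

Each conjugation raises degrees by an amount depending only on the previous degrees. So the list of chirps depends only on $d,m,\theta$. ∎

All factors of $\mathcal W$ preserve Schwartz space in $x$. On that space they are smooth in $y$, and continuous and piecewise $C^1$ in $t$. This justifies the computations above and the uses of Duhamel's formula below.

### 3.3 The amplitude

**Proposition 8.** There is $\kappa>0$ such that, for every $N$, there is $a\in a_0+h^\kappa\mathcal G$ with $a|_{t=0}=a_0|_{t=0}$ and
$$(hD_t+\mathrm{Op}(H))\,\mathcal T\mathcal W\chi_0a=\mathcal T\mathcal W\mathcal E+O(h^{N+2}).$$
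Here $\mathcal E\in\mathcal G$ is supported in $y\in\operatorname{supp}d\chi_0$. For each $\tau''<\tau$, we have $\mathcal E=O(h^\infty)$ when $t\le\tau''|\log h|/\Lambda$.

*Proof.* Choose $M\ge M_0$ with $\varepsilon^M\le h^{N+2}$. By (15) and Proposition 7,
$$\mathcal W^*(\mathcal L+\mathcal H^{(M)})\mathcal W=\mathcal L+\mathcal H',$$
where $\mathcal H'\in\mathcal N_0$ also satisfies (16) for $t<t_1$.

The operators $\hat z/\sqrt h$ preserve $\mathcal G$, and $\hat\eta\,\mathcal G\subset h\mu\mathcal G$. Since $h\mu\le2r$, we get $\mathcal A_0\mathcal G\subset\mathcal G$. Also $r\mu=r+e^{-(\nu-\lambda)t}$. Therefore
$$h^{-1}\mathcal H'\mathcal G\subset\big(\varepsilon+e^{-(\nu-\lambda)t}\big)\mathcal G.\tag{18}$$

For early times we use (16). By (11) and Lemma 5, $|B_{kl}|\le Ce^{\Lambda t}h^\tau\langle\tilde y\rangle$, and the derivatives of $B_{kl}$ are bounded. Hence $B_{kl}\mathcal G\subset(e^{\Lambda t}h^\tau+\mu^{-1})\mathcal G$. This gives
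$$h^{-1}\mathcal H'\mathcal G\subset\big(\varepsilon+e^{\Lambda t}h^\tau\big)\mathcal G\qquad(t<t_1).\tag{19}$$

Use (19) before the time $\min(t_1,\tau|\log h|/(2\Lambda))$, and (18) after it. That time is a positive multiple of $|\log h|$. So $h^{-1}\mathcal H'\mathcal G\subset h^{2\kappa}\mathcal G$ on $[0,T]$, for some $\kappa>0$ independent of $N$. Decrease $\kappa$ so that $\varepsilon\le h^{2\kappa}$, which gives the bound in (4).

Lemma 5 shows that $a_0\in\mathcal G$. Also $\mathcal La_0=0$, because $a_0$ is transported as a half-density. Define
$$a_{n+1}(t,y)=-\frac ih\int_0^t\Big(\det\frac{\partial y_s}{\partial y}\Big)^{1/2}(\mathcal H'a_n)(s,y_s)\,ds,$$
so that $\mathcal La_{n+1}=-\mathcal H'a_n$.

The transport in this formula preserves the bounds defining $\mathcal G$. Indeed, $\tilde y$ is constant on characteristics and the Jacobians multiply. Derivatives are controlled by Lemma 5 and the inequality $e^{-\nu(t-s)}\mu(s)\le\mu(t)$. Thus $a_n\in(Th^{2\kappa})^n\mathcal G\subset h^{n\kappa}\mathcal G$.

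Take $a=\sum_{n\le n_0}a_n$ with $n_0\kappa\ge N+2$. Then $(\mathcal L+\mathcal H')a=\mathcal H'a_{n_0}=O(h^{N+2})$. Put $\mathcal E=[\mathcal L+\mathcal H',\chi_0]a$.

For any $a'\in\mathcal G$, the inclusion $\mathcal W^*\mathcal A_m\mathcal W\subset\mathcal A_0$ gives
$$\|\hat\zeta^\alpha\mathcal Wa'\|\le C_\alpha r^{|\alpha|}.\tag{20}$$
So (12) applies to $v=\mathcal W\chi_0a$ and yields the stated equation.

Finally, $|y_0|\ge ce^{-\Lambda t}$ on $\operatorname{supp}d\chi_0$. For $t\le\tau''|\log h|/\Lambda$ this forces $|\tilde y|\ge c'h^{\tau''-1/2}$, so $\mathcal E=O(h^\infty)$. ∎

## 4. Proof of Theorem 1

### 4.1 Reduction to the model

Let $\Sigma'$ be a compact neighbourhood of $\Sigma$ in $\Phi^{-t_0}W^s_{\rm loc}$, and let $\sigma$ be a point of $\Sigma'$ nearest to $\rho$. For small $h$ it is an interior point. So $\rho-\sigma\perp T_\sigma W^s$ and $|\rho-\sigma|\le h^\tau$. Following this orbit, instead of the orbit of the nearest point of $K$, is what removes the restriction $t<\tau|\log h|/\lambda_c$.

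**Lemma 9.** For $\sigma\in\Sigma'$ there are symplectic matrices $F_t$, $t\ge0$, with the following properties, uniformly in $\sigma$.

1. $F_t$ and $\dot F_t$ are bounded.
2. $F_0$ is orthogonal and maps $\{\zeta=0\}$ onto $(T_\sigma W^s)^\perp$.
3. The cocycle $F_t^{-1}d\Phi^{t-s}(\sigma_s)F_s$ is block diagonal in $(z,y,\eta)$. It satisfies (7) whenever $\lambda_c<\lambda<\nu<\nu_\perp$ and $\Lambda>\lambda_{\max}$.

*Proof.* The variational equation along $\sigma_t$ differs from one along an orbit of $K$ by a term that tends to zero uniformly. Gronwall's inequality gives $\|d\Phi^{t-s}(\sigma_s)\|\le Ce^{\Lambda(t-s)}$.

We use the roughness theorem [Co, Lecture 4, Proposition 1]. It says that an exponential dichotomy on a half-line survives a uniformly small perturbation, with nearly the same rates and projections, and with controlled constants. Apply it from a large time onward, after multiplying solutions by an exponential to centre the gap. Then extend back to time $0$ by the flow.

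We obtain an invariant splitting $E_t^{cs}\oplus\tilde E_t^u$ with bounded projections. The first space grows at most like $Ce^{\lambda(t-s)}$, and the second contracts backward like $Ce^{-\nu(t-s)}$.

The direction of any solution outside $E^{cs}_t$ approaches $\tilde E_t^u$, which is close to $E^u$. On the other hand, $T_{\sigma_t}W^s$ approaches $TK\oplus E^s$. Comparing dimensions gives $E_t^{cs}=T_{\sigma_t}W^s$. In particular this space does not depend on the chosen rates.

Let $E_t^s$ be the symplectic orthogonal of $E_t^{cs}$. It is uniformly dual to $\tilde E^u_t$, so it contracts forward. Hence $E_t^s\subset E_t^{cs}$, and $E_t^s$ is isotropic. With $J$ the standard complex structure, put
$$E_0^u=(E_0^{cs})^\perp=JE_0^s,\qquad E_t^u=d\Phi^tE_0^u.$$
These spaces are isotropic. The space $E_t^u$ is a graph over $\tilde E_t^u$ with slope $O(e^{-(\nu-\lambda)t})$. So it is uniformly transverse to $E_t^{cs}$ and contracts backward at rate $\nu$.

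It follows that $E_t^u\oplus E_t^s$ is uniformly symplectic. Its symplectic orthogonal $E_t^c$ lies in $E_t^{cs}$. The projections $\Pi$ of the invariant splitting $E_t^c\oplus E_t^u\oplus E_t^s$ are bounded, and so are their derivatives $\dot\Pi=[dH_p(\sigma_t),\Pi]$.

The splitting thus moves with bounded speed in a compact subset of $Sp(2d)/(Sp(2d_c)\times GL(d_u))$. Reduce the bundle of adapted symplectic frames to the maximal compact subgroup $U(d_c)\times O(d_u)$, and fix a connection. A horizontal lift of the path is bounded and has bounded derivative.

At $t=0$ the three spaces are mutually orthogonal and $E_0^c$ is $J$-invariant, so an orthogonal adapted frame exists. Multiplying the lift by a constant bounded element of the structure group makes it start at that frame. ∎

Let $\mathcal F_t$ be the product of a phase, the Weyl translation by $\sigma_t$, and a continuous metaplectic lift of $F_t$. Exactly,
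$$\mathcal F_t^*(hD_t+P)\mathcal F_t=hD_t+\mathrm{Op}(H),$$
where $H(t,w)$ is $p(\sigma_t+F_tw)$ plus a real polynomial of degree at most $2$.

Choose the phase so that $H(t,0)=0$. The function $H$ generates the flow in the moving chart, where $w=0$ is an orbit. So Lemma 9 gives (6) and (7). Since $F_0$ is orthogonal, $\mathcal F_0^*\varphi_\rho$ is, after fixing the initial phase, the coherent state at a point $(b,0)$ with $|b|\le h^\tau$.

Proposition 8 and Duhamel's formula now give
$$\psi_t=\mathcal F_t\mathcal T_t\mathcal W_t\chi_0a-\frac ih\int_0^te^{-i(t-s)P/h}\mathcal F_s\mathcal T_s\mathcal W_s\mathcal E(s)\,ds+O(h^N).\tag{21}$$
Taking $\Lambda$ close to $\lambda_{\max}$ proves part (b).

### 4.2 What leaves does not return

Assume (E). The maps $\iota_t$ depend on $\sigma$ but not otherwise on $h$. Let $\mathcal Z$ be the compact set of limit points of $\iota_t(y)$ as $t\to\infty$, with $y\in\operatorname{supp}d\chi_0$ and $\sigma\in\Sigma'$ allowed to vary.

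Let $w\in\mathcal Z$. Passing to the limit in Lemma 4 gives a point $k\in K$, $k\ne w$, with
$$|\Phi^{-s}w-\Phi^{-s}k|\le Ce^{-\nu_1s}\qquad(s\ge0).$$
So $p(w)=p(k)\in I$, and $w$ has bounded past. Also $w\notin K$: otherwise, as $\nu_1>\lambda_c$, flowing forward inside $K$ and letting $s\to\infty$ would give $w=k$.

By (E) and compactness, there are a time $t_*$ and a compact neighbourhood $\mathcal Z'\subset p^{-1}(I)$ of $\mathcal Z$ with $G\circ\Phi^{t_*}>1$ on $\mathcal Z'$. Define
$$\mathcal O=\{G<\tfrac12\}\setminus\bigcup_{0\le t\le t_*}\Phi^t\mathcal Z'.$$
This is an open neighbourhood of $K$.

**Lemma 10.** Let $q$ be smooth and supported in the interior of $\mathcal Z'$, and let $\chi\in C_c^\infty(\mathcal O)$. Then
$$\|\mathrm{Op}(\chi)e^{-itP/h}\mathrm{Op}(q)\|=O(h^\infty)\qquad(0\le t\le T).$$

*Proof.* For $t\le t_*$ this is Egorov's theorem. For later times let $u(t)=e^{-itP/h}\mathrm{Op}(q)u_0$ with $\|u_0\|=1$.

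Put $b_k=f_k(p)g_k(G)$ for $k\ge0$. Here $f_k\in C_c^\infty(I)$ equals $1$ near $p(\operatorname{supp}\chi)$. The function $g_k\ge0$ is nonincreasing, equals $1$ on $(-\infty,\frac12]$, and is supported in $(-\infty,1)$. We choose $f_{k+1}$ and $g_{k+1}$ equal to $1$ near the supports of $f_k$ and $g_k$.

By (E), $b_k\in S(\langle p\rangle^{-\infty})$ and $H_p(b_k^2)\le0$. By Egorov's theorem, $\mathrm{Op}(b_k)u(t_*)=O(h^\infty)$.

Let $\mathcal B_k=\frac ih[P,\mathrm{Op}(b_k)^2]$. The sharp Gårding inequality [Z, Chapter 4] gives $\mathcal B_k\le C_kh$. The support conditions give $\mathcal B_k=\mathrm{Op}(b_{k+1})\mathcal B_k\mathrm{Op}(b_{k+1})+O(h^\infty)$. Hence
$$\frac d{dt}\|\mathrm{Op}(b_k)u\|^2\le C_kh\|\mathrm{Op}(b_{k+1})u\|^2+O(h^\infty).$$
Integrating and iterating, we get $\|\mathrm{Op}(b_0)u\|^2\le C_n(hT)^n$ for every $n$. Since $b_0=1$ near $\operatorname{supp}\chi$, the lemma follows. ∎

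Choose such a $q$ equal to $1$ near $\mathcal Z$. For $s\le\tau|\log h|/(2\Lambda)$, we have $\mathcal E(s)=O(h^\infty)$. For later $s$ and small $h$, we have $q=1$ near $\iota_s(\operatorname{supp}d\chi_0)$. Lemma 6 and (20) then give
$$\mathrm{Op}(1-q)\mathcal F_s\mathcal T_s\mathcal W_s\mathcal E(s)=O(h^\infty).$$
By Lemma 10, $\mathrm{Op}(\chi)$ applied to the integral in (21) is $O(h^\infty)$.

It remains to apply $\mathrm{Op}(\chi)$ to the main term. By Lemma 6, the operator $(\mathcal F\mathcal T)^*\mathrm{Op}(\chi)\mathcal F\mathcal T$ acts on $\mathcal W\chi_0a$, up to $O(h^N)$, as an element of $\chi\circ\iota_t+r\mathcal A_m$. Conjugation by $\mathcal W$ turns this into an element of $\chi\circ\iota_t+r\mathcal A_0$. Since $r\le h^\kappa$, part (a) follows. ∎

*Proof of (5).* The operator $\mathcal F\mathcal T\mathcal W$ is unitary. By Lemma 5, $\mathcal J(t,y)\asymp\mathcal J(t,0)\ge h^C$ on $\operatorname{supp}\chi_0$. So elements of $\mathcal G$ supported there have squared norm $O(\min(1,h^{-d_u/2}\mathcal J(t,0)))$. Take $N$ large in part (a). ∎

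**Remark.** The proof also covers initial Gaussians squeezed by a bounded symplectic matrix $F$ and multiplied by a polynomial at scale $\sqrt h$. Use the Euclidean norm $|F^{-1}\cdot|$ in §4.1, and multiply $a_0$ by the corresponding polynomial in $(x/\sqrt h,\tilde y)$. Up to $O(h^N)$, the chart-dependent initial states of [T] are sums of such states.

## 5. Proof of Theorem 2

(a) Take $\sigma=\rho$, $F_t=\mathrm{Id}$ and $d_u=0$. Conditions (6) and (7) hold by the choice of $\lambda$. There is no variable $y$, so $\mathcal T=\mathrm{Id}$ and $\mathcal E=0$. Apply Proposition 8 and Duhamel's formula.

(b) By Oseledets' theorem [R], for almost every $\rho$ the matrices $(d\Phi^t(\rho)^{\mathsf T}d\Phi^t(\rho))^{1/2t}$ converge. An eigenvector of the limit with eigenvalue $e^{\alpha}$ has Lyapunov exponent $\alpha$.

The limit is positive and symplectic. So it equals $F_0e^\Delta F_0^{-1}$, where $F_0$ is orthogonal and symplectic and
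$$\Delta=0\oplus A\oplus(-A)\ \text{ in }(z,y,\eta),\qquad A=\operatorname{diag}(\lambda_1,\dots,\lambda_{d_u}),\quad\lambda_1\ge\dots\ge\lambda_{d_u}>0.$$
Put $\sigma=\rho$ and $F_t=d\Phi^t(\rho)F_0e^{-t\Delta}$. This matrix is symplectic, and its columns grow subexponentially. Hence $\|F_t\|\le Ch^{-\delta/6}$ on any interval $t\le C'|\log h|$.

In this chart, $H$ equals $\eta\cdot Ay$ plus the remainder of $p(\sigma_t+F_tw)$ after its Taylor polynomial of degree $2$. Conjugation by $\mathcal D$ replaces $h$ by $\tilde h=h^{1-\delta}$, and $H$ by $h^{-\delta}H(t,h^{\delta/2}w)$. It takes the initial state to the standard $\tilde h$-coherent state at $0$.

For $k\ge3$, derivatives of order $k$ of the new Hamiltonian are bounded by
$$C_kh^{\delta(k-2)/2-\delta k/6}\langle w\rangle^L\le C_k\langle w\rangle^L.$$
Taylor's formula bounds the lower derivatives. So the model applies with $Q_0=0$, $\nu=\lambda_{d_u}$, $\Lambda=\lambda_1$, $b=0$, $\tau=\frac12$, and any small $\lambda>0$.

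Take $m=1$ and $\theta=\frac17$, and take $\lambda$ so small that $|\log\tilde h|/(7\lambda)$ exceeds the required time. Since $\theta'<(1-\delta)/2$, Proposition 8 gives $\mathcal E=O(h^\infty)$ throughout the required range. Duhamel's formula concludes the proof. ∎

## 6. Proof of Theorem 3

Choose a Morse function $p_c(x,\xi)$ equal to $x\xi-x^3$ near $0$ and to $x^2+\xi^2$ near infinity, with no other critical point on its zero level. Put
$$p=p_c+\tfrac12\eta^2+\tfrac12\nu_0^2(e^{-y^2}-1).$$
Take $I$ a small interval around $0$, and $K=\{y=\eta=0,\ p_c\in I\}$. The transverse saddle has rate $\nu_\perp=\nu_0$.

On a compact invariant set, the uniform growth rate of a continuous cocycle is the supremum of its top exponents over ergodic measures [S]. Here those measures are carried by the central saddle, with exponent $1$, or by periodic orbits, with exponent $0$. So $\lambda_c=1$.

An orbit outside $K$ with bounded past lies on the transverse unstable separatrix. Along it $y\eta>0$, $|y|\to\infty$ and $|\eta|\to\nu_0>1$. Thus (E) holds with $G=2g(y)g(\eta)+2g(-y)g(-\eta)$.

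Take $\rho=0$ and $\chi=\chi_c(z)\chi_\perp(y,\eta)$. Both factors have small support, take values in $[0,1]$, and equal $1$ near $0$. The solution is a product $\psi_t=\psi_t^c\otimes\psi_t^\perp$. The propagator of $x\xi-x^3$ is
$$U_tu(x)=e^{i(1-e^{-3t})x^3/3h}e^{-t/2}u(e^{-t}x).$$
Write $r=\sqrt h\,e^t$.

(a) We have $\|\hat z^\alpha U_te_0\|\le C_\alpha r^{|\alpha|}$, and $r\le h^{1/2-\theta}$. Lemma 6 with $d_u=0$ and Duhamel's formula give
$$\mathrm{Op}(\chi_c)\psi_t^c=U_te_0+O(h^\infty).$$
In the variable $X=x/r$, the function $U_te_0$ becomes
$$\pi^{-1/4}e^{i\Theta X^3-X^2/2},\qquad\Theta\asymp h^{1/2-3\theta}.$$

A normalized Gaussian times a polynomial of degree at most $L$ has the form $e^{iq(X)}s^{-1/2}f((X-X_0)/s)$. Here $q$ is a real quadratic polynomial, and $f$ is a unit vector in the span of the first $L+1$ Hermite functions.

The inner product of these two functions is at most $C_Ls^{1/2}$, by the $L^1$–$L^\infty$ bound. It is also at most $C_L\Theta^{-1/3}s^{-1/2}$, by van der Corput's lemma: the phase has third derivative $6\Theta$, and the amplitude has total variation $O(s^{-1/2})$. So it is at most $C_L\Theta^{-1/6}$.

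Apply this for each $y$, and use Cauchy–Schwarz in $y$. The unitary $U$ only changes the transverse factor, so we obtain the stated inequality.

Formula (5), with $m$ large, gives $\|\mathrm{Op}(\chi)\psi_t\|^2\asymp\min(1,h^{-1/2}e^{-\nu_0t})\ge h^C$. In this example $\mathcal F_t$ is a tensor product of metaplectic operators. So every state $\mathcal F_t\mathcal T_t\mathcal M_1a$ has the form $(1\otimes U)v$, and it cannot approximate $\mathrm{Op}(\chi)\psi_t$ to order $h^N$ for large $N$.

(b) Put $u=\chi_1(x/(R\sqrt h))e_0$, with $R$ fixed so large that $\|u-e_0\|\le10^{-2}$. At $t=\frac12|\log h|-c_0$ we have $r=e^{-c_0}$.

For $s\le t$, the function $U_su$ is supported in $|x|\le2Rr$. By nonstationary phase, it is microlocalized in $|\xi|\le5R^2r^2$. Take $c_0$ so large that $p_c=x\xi-x^3$ and $\chi_c=1$ near this rectangle. Then $U_su$ solves the equation for $p_c$ up to $O(h^\infty)$. By unitarity, for small $h$,
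$$\|\mathrm{Op}(\chi_c)\psi_t^c-U_te_0\|\le3\cdot10^{-2}.$$
The density $|U_te_0|^2=(\sqrt\pi r)^{-1}e^{-x^2/r^2}$ puts more than half its mass in $|x|\ge r/4$. Since $\mathrm{Op}(\chi)\psi_t$ is a tensor product, (b) follows with $c=r/4$. ∎
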